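\documentclass[a4paper,reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\normalfont(\alph*),itemsep=0pt}
\setlist[itemize]{itemsep=0pt}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Par}[equation]{}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Free}{\mathbf{Free}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\et}{{\operatorname{\acute et}}}
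\newcommand{\proet}{{\operatorname{pro\acute et}}}
\newcommand{\tp}{{\operatorname{top}}}
\newcommand{\cts}{^{\operatorname{cts}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\title{\textbf{Infinite Galois theory and pro-\'etale exodromy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Van Dobben de Bruyn showed that the sheaves of finite sets that are constructible along a finite stratification of a qcqs scheme are the continuous representations of a category with one object for each stratum. We prove this for all schemes and all locally finite stratifications with connected strata. When the strata are locally constructible and have locally finitely many irreducible components, we also allow infinite stalks. This gives a stratified form of the pro-\'etale fundamental group of Bhatt and Scholze. Unlike that group, it does not classify $\Q_\ell$-sheaves, and we construct a finer topological category that does. Finally, we show that the category in the tame version of the correspondence is finitely presented for every stratified variety over a separably closed or finite field.
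\end{abstract}

\section*{Introduction}
Let $X$ be any scheme. A \emph{decomposition} of $X$ will mean a locally finite partition $X = \coprod_{s \in S} X_s$ into connected locally closed subsets, each with a chosen geometric point $\bar s$. The set $S$ may be infinite and carries no order. Write $\Sh_S(X_\et,\Fin)$ for the category of \'etale sheaves that are finite locally constant on every stratum. Write $\Sh_S(X_\proet,\Set)$ for the category of pro-\'etale sheaves that are locally constant on every stratum, with stalks of any size.

On either category, the stalk functors at the points $\bar s$ and the natural transformations between them form a category with object set $S$, whose $\Hom$ sets carry the topology of pointwise convergence. We call these $\Pi_1^\et(X,S)$ and $\Pi_1^\proet(X,S)$ respectively. For infinite stalks we need the following hypothesis, which is automatic if $X$ is locally topologically Noetherian:
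\begin{itemize}
\item[$(*)$] every stratum is locally constructible in $X$, and its irreducible components form a locally finite family.
\end{itemize}

\begin{thm}\label{thm 1}
Let $X$ be a scheme with a decomposition $X = \coprod_{s \in S} X_s$.
\begin{enumerate}
\item Taking stalks gives an equivalence
\[
\ev \colon \Sh_S(X_\et,\Fin) \stackrel\sim\to \Fun\cts\big(\Pi_1^\et(X,S),\Fin\big).
\]
\item If $(*)$ holds, then taking stalks gives an equivalence
\[
\ev \colon \Sh_S(X_\proet,\Set) \stackrel\sim\to \Fun\cts\big(\Pi_1^\proet(X,S),\Set\big).
\]
\end{enumerate}
\end{thm}

The exodromy theorem of van Dobben de Bruyn \cite[Thm.~1]{vDdB} is the case of (a) where $X$ is qcqs, $S$ is finite, and the strata are constructible. For one stratum, (b) recovers the monodromy theorem for the pro-\'etale fundamental group \cite[Thm.~1.10]{BS}.

That group also classifies $\Q_\ell$-local systems, so one expects $\Pi_1^\proet(X,S)$ to classify $S$-constructible $\Q_\ell$-sheaves. This turns out to be false, but there is a replacement. Let $\Lambda$ be a totally disconnected Hausdorff commutative topological ring, such as $\Z_\ell$, $\Q_\ell$, or $\overline\Q_\ell$. Let $\Free_\Lambda$ be the category of finite free $\Lambda$-modules, and $\Sh_S(X_\proet,\Free_\Lambda)$ that of pro-\'etale sheaves of $\underline\Lambda$-modules that are locally free of finite rank on every stratum.

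\begin{thm}\label{thm 2}
If $(*)$ holds, there is a topological category $\Pi_1^\tp(X,S)$ with object set $S$ such that for every $\Lambda$ as above, taking stalks gives an equivalence
\[
\Sh_S(X_\proet,\Free_\Lambda) \stackrel\sim\to \Fun\cts\big(\Pi_1^\tp(X,S),\Free_\Lambda\big).
\]
It maps continuously to $\Pi_1^\proet(X,S)$ with dense image. For some complex variety with two strata, it has a continuous $\Q_\ell$-representation that does not factor through $\Pi_1^\proet(X,S)$.
\end{thm}

Our last result strengthens the tame form of the correspondence. For $X$ of finite type over a field, the sheaves in $\Sh_S(X_\et,\Fin)$ that are tamely ramified on all strata are classified by a category $\Pi_1^t(X,S)$ \cite{vDdB}. The hope is expressed there that this category admits a manageable description in some cases, and it is computed for toric varieties in \cite{vDdBToric}. We show that a finite description always exists.

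\begin{thm}\label{thm 3}
Let $k$ be a field whose absolute Galois group is topologically finitely presented, for instance a separably closed or finite field. Then for every $k$-scheme $X$ of finite type and every decomposition of $X$, the profinite category $\Pi_1^t(X,S)$ is finitely presented. Thus, tame $S$-constructible sheaves are the representations in finite sets of a finite quiver with finitely many profinite relations.
\end{thm}

No smoothness, properness, or resolution of singularities is assumed. The hypotheses that we do impose cannot simply be dropped:
\begin{itemize}
\item Theorem \ref{thm 1}(a) fails for partitions that are not locally finite (Example \ref{Ex points}).
\item Theorem \ref{thm 1}(b) fails without $(*)$, even for one qcqs stratum (Example \ref{Ex solenoid}).
\item Theorem \ref{thm 3} fails for $\A^1$ in positive characteristic if wild ramification is allowed, and the case $X = \Spec k$ forces the hypothesis on $k$.
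\end{itemize}

\subsection*{Idea of the proofs}
For finite stalks, a compactness argument realises a continuous functor on any finite set of strata, and we glue the resulting sheaves (Theorem \ref{Thm finite}). For infinite stalks, the $\Hom$ spaces are limits of infinite sets, so compactness produces no morphisms of fibre functors. We construct them geometrically instead:
\begin{itemize}
\item Take the category of geometric points and specialisations, and invert the specialisations inside each stratum. Each w-contractible scheme $W$ over $X$ supplies profinite families of arrows, which define a topology. This gives $\Pi_1^\tp(X,S)$.
\item Under $(*)$, the closed points of $W$ can be moved continuously to finitely many generic points of strata. This computes all sections over $W$, and proves exodromy for sets and modules at once (Theorem \ref{Thm top}).
\item A density argument passes from $\Pi_1^\tp(X,S)$ to $\Pi_1^\proet(X,S)$ (Corollary \ref{Cor proet}).
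\end{itemize}
For Theorem \ref{thm 3}, we refine the decomposition and attach one normal stratum at a time. After an alteration, the glueing data are maps of tame constructible sheaves on a divisor, so induction on the dimension describes them by finitely many arrows and relations (Proposition \ref{Prop glue}). The refinement is undone by inverting finitely many arrows.

\subsection*{Comparison with earlier results}
Barwick, Glasman, and Haine \cite{BGH} prove exodromy for constructible sheaves of $\pi$-finite spaces on qcqs schemes, and an $\ell$-adic version in terms of the category of all geometric points. Wolf \cite{Wolf} treats all pro-\'etale sheaves, van Dobben de Bruyn \cite{vDdBCond} removes the qcqs hypothesis, and Mair and Ye \cite{MY} give categorical versions. These pro-\'etale theorems use a condensed category of points, and \cite{vDdBCond} notes that it does not obtain a statement for a fixed stratification. Theorems \ref{thm 1} and \ref{thm 2} show that an ordinary topological category with one object per stratum suffices, and that for sheaves of sets it is given by Grothendieck's recipe. On the other hand, we only treat sheaves of sets and modules, and our strata are connected. The use of w-contractible schemes as profinite families of points is taken from \cite{BS,Wolf,vDdBCond}.

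For one fibre functor, related abstract results are due to Rogers \cite{Rogers} for topological monoids and to Ye \cite{Ye} for profinite monoids. For one stratum, a refinement of $\pi_1^\proet$ that is often a topological group is constructed in \cite{HHLMMW}.

The topological counterpart of Theorem \ref{thm 3} is the finiteness of exit path categories of algebraic stratifications \cite{HPT}. For tame fundamental groups, finite presentation is proved in \cite{ESS} given a good compactification and in \cite{LSS} for proper varieties, and \cite{AHLS} proves finite generation in general. We need finite presentation for arbitrary strata, so we deduce it from \cite{ESS} as a preliminary step (Proposition \ref{Prop group}).

\section{Galois categories with infinitely many fibre functors}
A \emph{topological category} is a category enriched in topological spaces, and a functor between two of these is \emph{continuous} if it is so on $\Hom$ spaces. In $\Set$ and $\Fin$, we give $\Hom(M,N) = N^M$ the product of the discrete topologies.

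\begin{Def}
Let $\mathscr C$ be a category with finite products, and let $F_i \colon \mathscr C \to \Set$ for $i \in I$ be functors preserving them. Their \emph{fundamental category} $\Pi$ has object set $I$ and $\Pi(i,j) = \Hom(F_i,F_j)$, with the topology generated by the sets $\{\phi \mid \phi_A(a) = b\}$ for $A \in \mathscr C$, $a \in F_i(A)$, and $b \in F_j(A)$. Define $\ev \colon \mathscr C \to \Fun\cts(\Pi,\Set)$ by $\ev(A)(i) = F_i(A)$.
\end{Def}

Taking products of objects shows that these open sets form a basis. The spaces $\Pi(i,j)$ are Hausdorff. They are profinite if $\mathscr C$ is essentially small and the $F_i$ take finite values.

\begin{Lemma}\label{Lem dense}
Let $\Gamma$ be a small category, let $\mathscr C \subseteq \Fun(\Gamma,\Set)$ be a full subcategory closed under finite products and subfunctors, and let $\Pi$ be the fundamental category of the evaluation functors.
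\begin{enumerate}
\item The maps $\Gamma(i,j) \to \Pi(i,j)$ have dense image. In particular, $\Pi$ is small.
\item If $\Gamma$ is topological and $\mathscr C = \Fun\cts(\Gamma,\Set)$, then $\Gamma \to \Pi$ is continuous and $\ev$ is an equivalence.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\phi \in \Pi(i,j)$, $A \in \mathscr C$, and $a \in A(i)$. The subfunctor generated by $a$ is in $\mathscr C$, so by naturality it contains $\phi_A(a)$. Thus every basic neighbourhood of $\phi$ meets the image of $\Gamma(i,j)$. A Hausdorff space with a small dense subset is small, which proves (a).

In (b), continuity holds by the definition of the topology on $\Pi$. Restriction to $\Gamma$ is a left inverse of $\ev$. It is also a right inverse, because two continuous maps $\Pi(i,j) \to N^M$ that agree on a dense subset are equal.
\end{proof}

A \emph{fibre functor} on a pretopos is a functor to $\Fin$ preserving finite limits, finite coproducts, and effective epimorphisms. For finite $I$, the hypothesis on unions and intersections in the next lemma is automatic, and the lemma reduces to the abstract theorem of \cite[\S2]{vDdB}.

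\begin{Lemma}\label{Lem finite}
Let $\mathscr C$ be an essentially small pretopos with a jointly conservative family of fibre functors $(F_i)_{i \in I}$. Assume that for each $A \in \mathscr C$, the subfunctors $\ev(B) \subseteq \ev(A)$ given by subobjects $B \subseteq A$ are closed under arbitrary unions and intersections.
\begin{enumerate}
\item Every subfunctor of $\ev(A)$ comes from a subobject of $A$.
\item The functor $\ev$ is fully faithful.
\item For $M \in \Fun\cts(\Pi,\Fin)$ and $T \subseteq I$ finite, there exists $A \in \mathscr C$ with $\ev(A)|_T \cong M|_T$, where $T$ is viewed as a full subcategory of $\Pi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The pairs $(A',a')$ with $a' \in F_i(A')$ form a cofiltered category, and the Yoneda lemma gives a homeomorphism
\begin{equation}\label{Eq Yoneda}
\Pi(i,j) \cong \varprojlim_{(A',a')} F_j(A').
\end{equation}
Let $a \in F_i(A)$, let $\ev(B)$ be the intersection of all $\ev(B') \subseteq \ev(A)$ containing $a$, and let $b \in F_j(B)$. For any map $(A',a') \to (A,a)$, the image of $A'$ is one of the $B'$. So the fibre of $F_j(A') \to F_j(A)$ over $b$ is finite and nonempty. The limit of these fibres is nonempty, so $b = \phi(a)$ for some $\phi \in \Pi(i,j)$. Hence $\ev(B)$ is the subfunctor generated by $a$, and (a) follows by taking unions.

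Conservativity applied to equalisers shows that $\ev$ is faithful. By (a), the graph of a map $\ev(A) \to \ev(B)$ comes from some $C \subseteq A \times B$, and $C \to A$ is invertible by conservativity. This proves (b).

For (c), let $i \in T$ and $m \in M(i)$. By \eqref{Eq Yoneda} and compactness, there is a pair $(A_m,a_m)$ such that $\phi(m)$ only depends on $\phi(a_m)$, for all $j \in T$ and $\phi \in \Pi(i,j)$. By (a), we may assume that $a_m$ generates $\ev(A_m)$. Then $a_m \mapsto m$ defines a map $\ev(A_m)|_T \to M|_T$. Summing over all $i \in T$ and $m \in M(i)$ gives a surjection $q \colon \ev(B)|_T \to M|_T$. For $i \in I$, set
\[
K(i) = \big\{(b,b') \in F_i(B)^2 \ \big|\ q(\phi(b)) = q(\phi(b')) \text{ for all } j \in T,\ \phi \in \Pi(i,j)\big\}.
\]
This is a subfunctor and an equivalence relation, and over $T$ it is the kernel pair of $q$. By (a) and conservativity, it comes from an equivalence relation on $B$. Take $A$ to be the quotient.
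\end{proof}

\begin{Thm}\label{Thm finite}
For any decomposition of a scheme $X$, the functor
\[
\ev \colon \Sh_S(X_\et,\Fin) \to \Fun\cts\big(\Pi_1^\et(X,S),\Fin\big)
\]
is an equivalence.
\end{Thm}

\begin{proof}
The category $\mathscr C = \Sh_S(X_\et,\Fin)$ is essentially small and closed under finite limits and colimits of sheaves, so it is a pretopos. Choose a geometric point $\bar x$ over every $x \in X$, including the points $\bar s$. Since $X_s$ is connected, we can fix isomorphisms of stalk functors $F_{\bar x} \cong F_{\bar s}$ on $\mathscr C$ for all $x \in X_s$, taking the identity for $\bar x = \bar s$. In particular, the $F_{\bar s}$ are jointly conservative.

For $T \subseteq S$ finite, let $X_T$ be the interior of $\bigcup_{s \in T} X_s$. These opens form a directed cover of $X$. The restriction to $X_T$ of a subobject of $A \in \mathscr C$ is determined by its stalks at $\bar s$ for $s \in T$, so there are only finitely many such restrictions. Therefore any union or intersection of subobjects is locally a finite one. It follows that it lies in $\mathscr C$ and is computed on stalks. So Lemma \ref{Lem finite} applies, and $\ev$ is fully faithful.

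Let $M$ be a continuous functor. For each finite $T$, choose $A_T \in \mathscr C$ with an identification $\ev(A_T)|_T = M|_T$. This identifies $(A_T)_{\bar x}$ with $M(s)$ for $s \in T$ and $x \in X_s$. For $T \subseteq T'$, let $C_{T,T'} \subseteq A_T \times A_{T'}$ correspond to the subfunctor generated by the diagonals of $M(s) \times M(s)$ for $s \in T$. Its stalks on the strata in $T$ are exactly these diagonals. Over $X_T$, it is therefore the graph of an isomorphism that is the identity on stalks. So the sheaves $A_T|_{X_T}$ glue to some $A \in \mathscr C$ with $A_{\bar s} = M(s)$ for all $s$.

It remains to compare the actions of $\Pi_1^\et(X,S)$. Fix $T$. For $s \in T'$, the subset $(C_{T,T'})_{\bar s} \subseteq (A_T)_{\bar s} \times M(s)$ does not depend on $T'$. Hence the sheaves $C_{T,T'}|_{X_{T'}}$ glue to a subobject $C_T \subseteq A_T \times A$ in $\mathscr C$, whose stalk at $\bar s$ is the diagonal for $s \in T$. As $\ev(C_T)$ is a subfunctor, we get $\ev(A)|_T = \ev(A_T)|_T = M|_T$. This holds for all $T$, so $\ev(A) = M$.
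\end{proof}

\begin{Ex}\label{Ex points}
Partition $\A^1_{\mathbf C}$ into its points, and let $\eta$ be the generic point. For $x$ closed there is no map $F_{\bar\eta} \to F_{\bar x}$, as one sees on the sheaf represented by $\A^1 \setminus \{x\}$. So there is a continuous functor that is a singleton at $\eta$ and empty elsewhere. No sheaf has these stalks.
\end{Ex}

\section{Pro-\'etale exodromy}
In this section we assume $(*)$, except in Example \ref{Ex solenoid}. The main result is Theorem \ref{Thm top}. We follow \cite{BS} for the pro-\'etale site, including its set-theoretic conventions.

\begin{Par}
Let $\mathscr E$ be either $\Set$ or $\Free_\Lambda$. In the second case, `sheaf' means sheaf of $\underline\Lambda$-modules. Objects and $\Hom$ sets of $\mathscr E$ have natural topologies, for which composition and evaluation are continuous. Each $M \in \mathscr E$ defines the sheaf $\underline M(U) = C(U,M)$ of continuous maps \cite[Lem.~4.2.12]{BS}, and $C(U,M) = C(\pi_0 U,M)$ if $U$ is affine. Maps $\underline M \to \underline N$ over $U$ are the same as continuous maps $U \to \Hom(M,N)$. The category $\Sh_S(X_\proet,\mathscr E)$ consists of the sheaves whose restriction to each stratum is locally of the form $\underline M$.
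\end{Par}

\begin{Par}
Choose a geometric point $\bar x$ over every $x \in X$, including the $\bar s$, and let $X_{(\bar x)}$ be the strict Henselisation. Let $\Pt(X)$ be the category of these points, in which an arrow $\bar x \to \bar y$ is an $X$-morphism $X_{(\bar y)} \to X_{(\bar x)}$. The points of $X_s$ span a full subcategory isomorphic to $\Pt(X_s)$. The stalks $\mathscr F_{\bar x} = \mathscr F(X_{(\bar x)})$ of a sheaf form a functor on $\Pt(X)$.

For $U \in X_\proet$, the stalk $U_{\bar x}$ is the fibre $U \times_X \bar x$, and we give it the topology of that scheme. Covers induce quotient maps on these fibres. We call $U$ \emph{affine} if it is a cofiltered limit of affine schemes \'etale over an affine open of $X$. Then $U_{\bar x}$ is profinite, and there is a tautological map $X_{(\bar x)} \times U_{\bar x} \to U$. We write $[u] \in \pi_0 U$ for the component of $u \in U_{\bar x}$.
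\end{Par}

\begin{Par}\label{Par charts}
We recall some facts from \cite[\S2.4, \S4.2, \S6.1]{BS}. An affine $W$ is \emph{w-contractible} if all its pro-\'etale covers split. Equivalently, its closed points form a closed subset mapping homeomorphically to $\pi_0 W$, their local rings are strictly Henselian, and $\pi_0 W$ is extremally disconnected. Every object of $X_\proet$ is covered by such schemes.

Call a w-contractible affine $W \in X_\proet$ a \emph{chart of type $s$} if all its closed points lie over $X_s$. Then $W$ is Henselian along the closed subscheme $W_s = W \times_X X_s$, which is w-contractible with $\pi_0 W_s = \pi_0 W$. By \cite[Lem.~6.1.3]{BS}, every sheaf $\mathscr F$ satisfies
\begin{equation}\label{Eq hensel}
\mathscr F(W) \stackrel\sim\to \mathscr F|_{X_s}(W_s).
\end{equation}
Conversely, over an affine open in which $X_s$ is closed, the Henselisation of a w-contractible affine object of $X_{s,\proet}$ is a chart. So every object of $X_{s,\proet}$ is covered by schemes $W_s$.

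A \emph{marking} of a chart $W$ of type $s$ consists of a point $\eta \in X_s$ and a continuous section $\lambda$ of $W_{\bar\eta} \to \pi_0 W$.
\end{Par}

\begin{Lemma}\label{Lem marking}
Every w-contractible affine $W \in X_\proet$ is a finite disjoint union of charts that admit a marking.
\end{Lemma}

\begin{proof}
The strata cut the profinite set of closed points of $W$ into finitely many constructible, hence clopen, subsets. So we may assume that $W$ is a chart of type $s$. The image of $W_s$ in $X_s$ is quasi-compact, so it meets finitely many irreducible components, with generic points $\eta_1,\ldots,\eta_n$. By flatness, $\coprod_i W_{\bar\eta_i} \to \pi_0 W$ is surjective. It has a continuous section because $\pi_0 W$ is extremally disconnected. The preimages of the $W_{\bar\eta_i}$ under this section give the required pieces.
\end{proof}

\begin{Def}
Let $\Gamma$ be the localisation of $\Pt(X)$ at all arrows between points of the same stratum. Let $W$ be a chart of type $s$, let $x \in X_s$ and $y \in X$, and let $a \in W_{\bar x}$ and $b \in W_{\bar y}$ satisfy $[a] = [b]$. This component of $W$ is the isomorphic image of some $c \colon X_{(\bar z)} \to W$ with $z \in X_s$. So there are unique arrows $\alpha \colon \bar z \to \bar x$ and $\beta \colon \bar z \to \bar y$ taking $c$ to $a$ and $b$. The arrow $\gamma(a,b) = \beta\alpha^{-1}$ does not depend on $c$, and we obtain maps
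\begin{equation}\label{Eq gamma}
\gamma \colon W_{\bar x} \times_{\pi_0 W} W_{\bar y} \to \Gamma(\bar x,\bar y).
\end{equation}
Give the $\Hom$ sets of $\Gamma$ the finest topologies for which composition and all maps \eqref{Eq gamma} are continuous. These exist, since both conditions pass to suprema of topologies. The \emph{topological fundamental category} $\Pi_1^\tp(X,S)$ is the full subcategory of $\Gamma$ on the points $\bar s$.
\end{Def}

A functor from $\Gamma$ to a topological category is continuous if and only if its composites with the maps \eqref{Eq gamma} are, as one sees by pulling back the topology. We have $\gamma(a,a) = \id$ and $\gamma(a,\delta b) = \delta \circ \gamma(a,b)$ for arrows $\delta$ of $\Pt(X)$, and $\gamma(b,a) = \gamma(a,b)^{-1}$ if $y \in X_s$.

By $(*)$, the classes of the equivalence relation on $X_s$ generated by specialisation are open and closed, so there is only one. Hence every object of $\Gamma$ is isomorphic to some $\bar s$, and $\Gamma$ and $\Pi_1^\tp(X,S)$ have equivalent categories of continuous functors.

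\begin{Lemma}\label{Lem stalks}
Let $\mathscr F \in \Sh_S(X_\proet,\mathscr E)$.
\begin{enumerate}
\item For $\sigma \in \mathscr F(U)$ and $x \in X$, the map $U_{\bar x} \to \mathscr F_{\bar x}$ given by $u \mapsto u^*\sigma$ is continuous.
\item The stalks of $\mathscr F$ form a continuous functor $\ev(\mathscr F) \colon \Gamma \to \mathscr E$.
\item For a marked chart $(W,\eta,\lambda)$, the map $\mathscr F(W) \to C(\pi_0 W,\mathscr F_{\bar\eta})$ given by $\sigma \mapsto \lambda(-)^*\sigma$ is bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x \in X_s$. Covers of $(X_s)_{(\bar x)}$ split, so on this scheme $\mathscr F|_{X_s}$ has the form $\underline M$, and $M = \mathscr F_{\bar x}$ by \eqref{Eq hensel}. It follows that the stalks lie in $\mathscr E$, and that arrows inside a stratum act bijectively. This defines the functor in (b).

For (a), we may assume that $U$ is affine. Choose a surjection $P \to U_{\bar x}$ from an extremally disconnected profinite set. Then $X_{(\bar x)} \times P$ is a chart, and \eqref{Eq hensel} gives $\mathscr F(X_{(\bar x)} \times P) = C(P,\mathscr F_{\bar x})$. So our map is continuous on $P$, hence on its quotient $U_{\bar x}$.

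Now let $W$ be a chart of type $s$. After splitting it into clopen pieces, we may choose an isomorphism $\tau \colon \underline M \to \mathscr F|_{W_s}$, so that $\mathscr F(W) = C(\pi_0 W,M)$. For $b \in W_{\bar y}$, let $\theta_b \colon M \to \mathscr F_{\bar y}$ be the restriction of $b^*$ to constant functions. Since $b$ factors through a component of $W$, which is itself a chart, we have $b^*f = \theta_b(f([b]))$ for all $f \in C(\pi_0 W,M)$. By (a), the map $b \mapsto \theta_b$ is continuous.

For $x \in X_s$, the pullback of $\tau$ to $(X_s)_{(\bar x)} \times W_{\bar x}$ is an isomorphism $\underline M \to \underline{\mathscr F_{\bar x}}$ whose value at $a \in W_{\bar x}$ is $\theta_a$. So $a \mapsto \theta_a^{-1}$ is continuous as well. Now (b) follows because $\gamma(a,b)$ acts as $\theta_b\theta_a^{-1}$. The map in (c) is $f \mapsto \theta_{\lambda(-)}f(-)$, so it is bijective.
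\end{proof}

\begin{Thm}\label{Thm top}
If $(*)$ holds and $\mathscr E$ is $\Set$ or $\Free_\Lambda$, then the functor
\[
\ev \colon \Sh_S(X_\proet,\mathscr E) \to \Fun\cts\big(\Pi_1^\tp(X,S),\mathscr E\big)
\]
is an equivalence.
\end{Thm}

\begin{proof}
We construct an inverse on $\Fun\cts(\Gamma,\mathscr E)$. For a continuous functor $V$ and $U \in X_\proet$, let $\widetilde V(U)$ be the set of families of continuous maps $v \colon U_{\bar y} \to V(\bar y)$, for $y \in X$, that are natural on $\Pt(X)$. This is a sheaf, since covers induce quotient maps on fibres. Letting $y$ run only over $X_s$ defines in the same way a sheaf $\widetilde V_s$ on $X_{s,\proet}$, and forgetting the other points gives a map $\widetilde V|_{X_s} \to \widetilde V_s$.

Let $(W,\eta,\lambda)$ be a marked chart of type $s$. We claim that the maps
\begin{equation}\label{Eq sections}
\widetilde V(W) \to \widetilde V_s(W_s) \to C\big(\pi_0 W,V(\bar\eta)\big), \qquad v \mapsto f = v \circ \lambda,
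\end{equation}
are bijections. Indeed, on either $W$ or $W_s$, naturality forces
\[
v(b) = \gamma\big(\lambda[b],b\big) \cdot f([b]).
\]
Conversely, for any continuous $f$, this formula defines a natural family with $v \circ \lambda = f$, and the family is continuous because $V$ is. This proves the claim. Together with \eqref{Eq hensel} and Lemma \ref{Lem marking}, it shows that $\widetilde V|_{X_s} \cong \widetilde V_s$.

We next show that $\widetilde V_s$ has the required local form. If $V$ is the constant functor with value $M$, then $\underline M \to \widetilde M_s$ is an isomorphism by \eqref{Eq sections}. In general, take a marked chart as above and put $M = V(\bar\eta)$. For $y \in X_s$ and $b \in W_{\bar y}$, the isomorphism $\gamma(b,\lambda[b]) \colon V(\bar y) \to M$ and its inverse depend continuously on $b$, and these isomorphisms are compatible with the arrows of $\Pt(X_s)$. They identify $\widetilde V_s(U)$ with $\widetilde M_s(U)$ for all $U$ over $W_s$. Thus $\widetilde V_s|_{W_s} \cong \underline M$, so $\widetilde V \in \Sh_S(X_\proet,\mathscr E)$.

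Applying \eqref{Eq sections} to $X_{(\bar x)}$, marked by its identity, gives a natural isomorphism $\ev(\widetilde V) \cong V$. In the other direction, Lemma \ref{Lem stalks}(a) gives a natural map $\mathscr F \to \widetilde{\ev(\mathscr F)}$. It is bijective on marked charts by Lemma \ref{Lem stalks}(c) and \eqref{Eq sections}, hence an isomorphism by Lemma \ref{Lem marking}.
\end{proof}

\begin{Cor}\label{Cor proet}
If $(*)$ holds, then $\Pi_1^\tp(X,S) \to \Pi_1^\proet(X,S)$ is continuous with dense image, and $\ev \colon \Sh_S(X_\proet,\Set) \to \Fun\cts(\Pi_1^\proet(X,S),\Set)$ is an equivalence.
\end{Cor}

\begin{proof}
Combine Theorem \ref{Thm top} for $\mathscr E = \Set$ with Lemma \ref{Lem dense}.
\end{proof}

For one stratum, $\Pi_1^\tp(X,S)$ is a group, so it maps to the automorphism group of the stalk functor. The proof of Lemma \ref{Lem dense}(b) applies to that group too, which gives the formulation of \cite{BS}.

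The next example completes the proof of Theorem \ref{thm 2}. It uses a local system without a lattice, in the spirit of the examples in \cite[\S7.4]{BS} and \cite{Lara}.

\begin{Ex}\label{Ex adic}
We work over $\mathbf C$. Let $Y$ be the affine surface obtained from $\Gm \times \A^1$ by glueing $(x,0)$ to $(x^\ell,1)$. It contains the curve $\Gm = \Gm \times \{1\}$, with fundamental group $\widehat\Z$. The image of $\{1\} \times \A^1$ is a line $N$ with two points glued to a point $\nu$, so $\pi_1^\proet(N,\nu)$ is infinite cyclic. By the van Kampen theorem \cite[\S3]{Lara}, a locally constant sheaf of sets on $Y_\proet$ is a continuous $\widehat\Z$-set with a bijection $t$ such that
\[
t\sigma t^{-1} = \sigma^\ell \qquad (\sigma \in \widehat\Z),
\]
where $t$ is the monodromy along $N$. Hence there is a $\Q_\ell$-local system $\mathscr L$ on $Y$ \cite[\S7.4]{BS} with
\[
t \mapsto \begin{pmatrix} \ell & 0 \\ 0 & 1 \end{pmatrix}, \qquad \sigma \mapsto \begin{pmatrix} 1 & \sigma_\ell \\ 0 & 1 \end{pmatrix},
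\]
where $\sigma_\ell$ is the component of $\sigma$ in $\Z_\ell$.

Choose a closed embedding $N \subseteq \A^n$. Form $X$ from $N \times \mathbf P^1$ by attaching $Y$ along $N \times \{0\}$ and $\A^n$ along $N \times \{\infty\}$. Let $i \colon X_0 = \A^n \to X$ be the closed stratum and $j \colon X_1 \to X$ its complement, with base points $(\nu,\infty)$ and $(\nu,0)$. Passing through the generic point of $\{\nu\} \times \mathbf P^1$ gives an arrow $\delta$ of $\Pi_1^\tp(X,S)$ from the first base point to the second. Passing through the generic point of $\Gm$ gives an automorphism $\rho$ of the second that represents $1 \in \Z_\ell \subseteq \widehat\Z$.

We claim that $\rho\delta = \delta$ in $\Pi_1^\proet(X,S)$. Let $\mathscr F \in \Sh_S(X_\proet,\Set)$ have stalks $M_0$ and $M_1$. Its pullback to the normalisation $\A^1 \times \mathbf P^1$ of $N \times \mathbf P^1$ is constant on $\A^1 \times \A^1$ and on $\A^1 \times \{\infty\}$. It is therefore glued along a single map $M_0 \to M_1$. Comparing this map on the two lines over $\{\nu\} \times \mathbf P^1$ gives $t\delta = \delta$. For $m \in \delta(M_0)$, the open stabiliser $H \subseteq \widehat\Z$ of $m$ thus contains $\sigma$ whenever it contains $\sigma^\ell$. So $\widehat\Z/H$ has order prime to $\ell$, and $\rho$ fixes $m$.

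Now pull back $\mathscr L$ along the retraction $X_1 \to Y$. The basis vector $e_2$ is fixed by $t$, so it is a section over $N \times \A^1$, and defines a map $\underline\Q_\ell \to i^*j_*\mathscr L$. Glueing along this map gives an $S$-constructible $\Q_\ell$-sheaf on which $\delta(1) = e_2$ and $\rho\delta(1) = e_1 + e_2$. Its representation does not factor through $\Pi_1^\proet(X,S)$.
\end{Ex}

\begin{Ex}\label{Ex solenoid}
Let $N$ be a complex nodal cubic, let $\widetilde N$ be its $\Z$-cover by an infinite chain of lines, and set $N_n = \widetilde N/2^n\Z$. Then $X = \varprojlim N_n$ is connected and qcqs. Give it a single stratum, with a base point coming from $\widetilde N$. The locally constant sheaves $A_n = X \times_{N_n} \widetilde N \subseteq A_0$ have stalks $2^n\Z \subseteq \Z$, so every endomorphism of the stalk functor fixes $0 \in \Z$. But $A_0$ has no global section: an $N$-morphism $X \to \widetilde N$ would have quasi-compact image stable under specialisation and generisation, which is impossible. So $\ev$ is not full.
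\end{Ex}

\section{Presentations of fundamental categories}
From now on, $k$ is a field of characteristic $p \geq 0$, a \emph{variety} is a $k$-scheme of finite type, and all sheaves are constructible \'etale sheaves of sets. Decompositions of varieties are finite, and strata carry the reduced structure.

\begin{Par}
Following \cite{KS}, we call a sheaf on a variety $X$ \emph{tame} if each locally constant pullback of it to a smooth curve over $\bar k$ is tamely ramified at infinity. Since the curve may be shrunk, this can be tested on strata or on an open cover. The tame objects of $\Sh_S(X_\et,\Fin)$ form a pretopos $\Sh^t(X,S)$. Its fundamental category is $\Pi_1^t(X,S)$, and Lemma \ref{Lem finite} applies to it. The stalk functors at any two geometric points of a stratum are isomorphic; we fix such isomorphisms and use them without comment.
\end{Par}

\begin{Def}
Let $Q$ be a finite quiver and $\Rep(Q)$ the category of its representations in finite sets. A \emph{word} is a natural transformation between two evaluation functors on $\Rep(Q)$. These are the analogues of the implicit operations of \cite{Reiterman}, and they form the free profinite category on $Q$. For a set $R$ of equations between parallel words, let $\Rep(Q,R)$ be the full subcategory on which they hold.

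A category $\mathscr C$ with a finite family of functors $F_i \colon \mathscr C \to \Fin$ is \emph{finitely generated} if it is equivalent to some $\Rep(Q,R)$, where $Q$ is finite with one vertex for each $i$ and $F_i$ corresponds to evaluation at $i$. It is \emph{finitely presented} if $R$ can be taken finite. We say that $(X,S)$, or $\Pi_1^t(X,S)$, has one of these properties if $\Sh^t(X,S)$ with the functors $F_{\bar s}$ does.
\end{Def}

\begin{Lemma}\label{Lem moves}
Let $(\mathscr C,(F_i))$ be finitely generated (resp.\ finitely presented).
\begin{enumerate}
\item Every natural transformation $F_i \to F_j$ is induced by a word.
\item The full subcategory on which finitely many given pairs of such transformations agree, and finitely many given ones are bijective, is finitely generated (resp.\ finitely presented).
\item If $F_i \cong F_j$ with $i \neq j$, then $\mathscr C$ keeps this property when $F_j$ is omitted from the family.
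\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{Lem dense}(a), paths in $Q$ are dense in $\Hom(F_i,F_j)$. The space of words is compact and maps continuously to $\Hom(F_i,F_j)$, which proves (a). In (b), each equality is a relation by (a). To make a word $w$ bijective, add an edge $e$ with relations $ew = \id$ and $we = \id$. For (c), let $w$ be a word inducing $F_i \cong F_j$, and let $Q'$ be obtained by identifying the vertices $i$ and $j$. Then $\Rep(Q',R \cup \{w = \id\}) \to \Rep(Q,R)$ is an equivalence.
\end{proof}

For the category of finite sets with a continuous action of a profinite group, we recover the usual notions for that group. Indeed, on representations where all edges are bijective, words act as elements of the free profinite group on the edges. Conversely, after adding inverse edges, every element of that group is induced by a word, by (a).

The following is a stratified version of the descent argument of \cite[Exp.~IX, \S5]{SGA1}.

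\begin{Lemma}\label{Lem descent}
Let $X_0 \to X$ be a surjective map of varieties that is proper or \'etale, and assume that a sheaf on $X$ is tame whenever its pullback is. Let $X_n$ be the $(n+1)$-fold fibre power of $X_0$ over $X$, and let $S_n$ be its decomposition into the connected components of the preimages of the strata of $(X,S)$.
\begin{enumerate}
\item If $(X_0,S_0)$ is finitely generated, then so is $(X,S)$.
\item If $(X_0,S_0)$ is finitely presented and $(X_1,S_1)$ is finitely generated, then $(X,S)$ is finitely presented.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both \'etale sheaves and finite \'etale covers satisfy effective descent along $X_0 \to X$ \cite[Exp.~VIII, Thm.~9.4]{SGA4}, \cite[Exp.~IX, Thm.~4.12]{SGA1}. Let $\mathscr D$ be the category of pairs $(\mathscr F,\theta)$ with $\mathscr F \in \Sh^t(X_0,S_0)$ and $\theta \colon p_1^*\mathscr F \to p_2^*\mathscr F$. Then $\Sh^t(X,S)$ is the full subcategory where $\theta$ is the identity on the diagonal and satisfies the cocycle condition.

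By Lemma \ref{Lem finite}(b), giving $\theta$ amounts to giving maps $\theta_y \colon \mathscr F_{p_1(y)} \to \mathscr F_{p_2(y)}$ at the base points $y$ of $S_1$ that commute with the arrows of $\Pi_1^t(X_1,S_1)$. In case (b), finitely many arrows suffice. Each arrow acts on the source and on the target by words, by Lemma \ref{Lem moves}(a). Adding edges $\theta_y$ and these commutation relations to a presentation of $(X_0,S_0)$ shows that $\mathscr D$ is finitely generated, and finitely presented in case (b).

The two conditions on $\theta$ can be checked at one point of each stratum of $X_0$ and $X_2$. We impose them by Lemma \ref{Lem moves}(b), and reduce to one vertex for each $s \in S$ by Lemma \ref{Lem moves}(c).
\end{proof}

\section{Tame fundamental categories}
In this section, the absolute Galois group of $k$ is finitely presented. Replacing $k$ by its perfection changes neither this group nor the categories $\Sh^t(X,S)$, so we assume that $k$ is perfect. We first treat one stratum, and then glue strata together.

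\begin{Par}\label{Par inputs}
A \emph{good pair} $(\overline Y,D)$ is a connected smooth projective variety with a strict normal crossings divisor. We write $Y = \overline Y \setminus D$, and use the following results.
\begin{enumerate}
\item A locally constant sheaf on $Y$ is tame if and only if it is tamely ramified along $D$ \cite[Thm.~4.4]{KS}. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1}, it is then trivialised, \'etale locally on $\overline Y$, by extracting roots of order invertible in $k$ from the equations $t_1,\ldots,t_r$ of the components of $D$. If $r$ components pass through $\bar y$, the covers of $\overline Y_{(\bar y)} \setminus D$ that are tame along $D$ are classified by $\prod_{\ell \neq p} \Z_\ell(1)^r$.
\item If $k = \bar k$, then $\pi_1^t(Y)$ is finitely presented. This is \cite[Thm.~1.1]{ESS} if $p > 0$, and follows from the Riemann existence theorem if $p = 0$.
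\item If $X$ is integral and separated and $U \subseteq X$ is a dense open, there is an alteration $P \to X$ with $P$ open in a good pair, such that the preimage of $U$ is $Y$ \cite[Thm.~4.1]{dJ}. If $k = \bar k$ and $U = X$, one can moreover arrange that a finite group $G$ acts faithfully on the pair, the map $Y \to X$ is $G$-invariant, and $k(Y)^G$ is purely inseparable over $k(X)$ \cite[Thm.~7.3]{dJ}.
\end{enumerate}
We also use that finitely presented profinite groups are closed under extensions and passage to open subgroups.
\end{Par}

\begin{Lemma}\label{Lem quotient}
If $k = \bar k$ and a finite group $G$ acts faithfully on a good pair $(\overline Y,D)$, then $\pi_1^t(Y/G)$ is finitely presented.
\end{Lemma}

\begin{proof}
The function field $L$ of the universal tame cover of $Y$ is Galois over $k(Y)^G$. Its group $E$ is an extension of $G$ by $H = \pi_1^t(Y)$, so it is finitely presented. Tame covers of $Y/G$ pull back to tame covers of $Y$, so $\pi_1^t(Y/G) = E/N$ for some $N$. We show that $N$ is finitely generated as a closed normal subgroup.

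Let $\widetilde Y$ be the normalisation of $\overline Y$ in $L$. For $z \in \widetilde Y$ over $y \in \overline Y$, let $I_z \subseteq E$ and $G_y \subseteq G$ be the inertia groups. Inertia groups map onto inertia groups in Galois subextensions \cite[Ch.~V, \S2]{Bourbaki}, so $I_z$ is an extension of $G_y$ by $I_z \cap H$. The latter is the image of the local group in \ref{Par inputs}(a), and is trivial if $y \in Y$.

We claim that the $I_z$ fall into finitely many conjugacy classes. Partition $\overline Y$ into finitely many irreducible locally closed subsets on which $G_y$ and the set of components of $D$ through $y$ are constant. Let $y'$ be the generic point of the piece containing $y$. By going down, $z$ has a generisation $z'$ over $y'$, and $I_{z'} \subseteq I_z$. These groups have the same image in $G$. They also have the same intersection with $H$, because the specialisation identifies the local groups of \ref{Par inputs}(a) at $y'$ and $y$. So $I_z = I_{z'}$. All points over $y'$ are conjugate, which proves the claim.

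In each class choose a group $I$. Set $P = I$ if $I$ is finite, and otherwise let $P$ be a $p$-Sylow subgroup of $I$ (trivial if $p = 0$). In the second case $P \cap H = 1$, so $P$ is always finite. Let $N' \subseteq N$ be the closed normal subgroup of $E$ generated by the finitely many groups $P \cap N$. To prove $N' = N$, it suffices to show that $\widetilde Y/N'$ is a tame pro-\'etale cover over $Y/G$.

If $z$ lies over $Y$, then $I_z$ is finite and contained in $N$, hence in $N'$. So the cover is unramified over $Y/G$. Now let $C \to Y/G$ be a map from a smooth curve, and let $c$ be a point at infinity. The map extends over $c$ to the proper variety $\overline Y/G$. So the image in $E/N'$ of the inertia group at $c$ fixes a closed point of $\widetilde Y/N'$, and therefore lies in the image of some $I_z$. By Sylow's theorem, the image of wild inertia is conjugate into the image of some $P$. Since it dies in $E/N$, it is conjugate into the image of $P \cap N$, which is trivial.
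\end{proof}

\begin{Prop}\label{Prop group}
If $X$ is a connected separated variety, then $\pi_1^t(X)$ is finitely presented.
\end{Prop}

\begin{proof}
Tameness is tested over $\bar k$ and is invariant under $\Gal(\bar k/k)$. So $\pi_1^t(X)$ is an extension of an open subgroup of $\Gal(\bar k/k)$ by the tame fundamental group of a component of $X_{\bar k}$, and we may assume that $k = \bar k$.

By \ref{Par inputs}(c) and Noetherian induction, there is a proper map $X_0 \to X$ from a finite disjoint union of varieties $Y/G$ as in Lemma \ref{Lem quotient}, such that every point of $X$ has a preimage with purely inseparable residue field extension. Any map from a smooth curve to $X$ lifts to $X_0$ after shrinking the curve and passing to a purely inseparable cover. Neither operation affects tameness, so Lemma \ref{Lem descent} applies. Part (a) shows that $\pi_1^t(X)$ is finitely generated for every connected separated $X$. This includes the components of $X_0 \times_X X_0$, so part (b) gives the result.
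\end{proof}

\begin{Lemma}\label{Lem pushforward}
Let $(\overline Y,D)$ be a good pair, with inclusion $j \colon Y \to \overline Y$ and base point $\bar y$ in $Y$. Let $\mathscr A$ range over the tame locally constant sheaves on $Y$.
\begin{enumerate}
\item There is a decomposition $T$ of $\overline Y$ such that $j_*\mathscr A \in \Sh^t(\overline Y,T)$ for all $\mathscr A$.
\item For every geometric point $z$ of $\overline Y$, there is a finitely generated closed subgroup $I_z \subseteq \pi_1^t(Y,\bar y)$ and an isomorphism $(j_*\mathscr A)_z \cong \mathscr A_{\bar y}^{I_z}$ natural in $\mathscr A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (b), take the image of the local group of \ref{Par inputs}(a). For (a), let $T$ consist of the connected components of the usual strata of $(\overline Y,D)$. \'Etale locally on $\overline Y$, the sheaf $\mathscr A$ is associated with the Kummer cover given by $t_1^{1/n},\ldots,t_r^{1/n}$ and a $\mu_n^r$-set $M$. On the locus where exactly the $t_i$ with $i \in J$ vanish, $j_*\mathscr A$ is then associated with the Kummer cover in the remaining variables and the set of $\mu_n^J$-invariants of $M$. So it is locally constant on each stratum, and tamely ramified along the boundary of that stratum in its closure. The closure and this boundary form a good pair, so $j_*\mathscr A$ is tame.
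\end{proof}

\begin{Prop}\label{Prop glue}
Let $X$ be a separated variety with a decomposition $S$. Let $j \colon U \to X$ be a stratum that is open and normal, and $i \colon Z \to X$ its complement, with the induced decomposition $S'$. Assume that $(Z,S')$ is finitely presented, and that all decompositions of separated varieties of dimension less than $\dim U$ are finitely generated. Then $(X,S)$ is finitely presented.
\end{Prop}

\begin{proof}
Let $\bar u$ be the base point of $U$ and put $\pi = \pi_1^t(U,\bar u)$. An object of $\Sh^t(X,S)$ is a triple $(\mathscr B,\mathscr A,\phi)$, where $\mathscr B \in \Sh^t(Z,S')$, the sheaf $\mathscr A$ is tame and locally constant on $U$, and $\phi \colon \mathscr B \to i^*j_*\mathscr A$. We keep the letters $i$ and $j$ for their base changes.

Call $f \colon P \to X$ \emph{good} if it is a finite disjoint union of alterations of the closure of $U$ as in \ref{Par inputs}(c). For such a map, let $\mathscr G(P)$ be the category of triples $(\mathscr B,\mathscr A,\phi)$ with $\mathscr B$ and $\mathscr A$ as before, but with
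\[
\phi \colon f^*\mathscr B \to i^*j_*f^*\mathscr A
\]
a map of sheaves on $f^{-1}(Z)$. Equip it with the functors $\mathscr B_{\bar s}$ for $s \in S'$ and $\mathscr A_{\bar u}$.

We first show that $\mathscr G(P)$ is finitely presented. By Lemma \ref{Lem pushforward}(a), there is one decomposition $T$ of $f^{-1}(Z)$ such that the source and target of $\phi$ always lie in $\Sh^t(f^{-1}(Z),T)$. Since $\dim f^{-1}(Z) < \dim U$, this category is finitely generated, say with quiver $Q$. By Lemma \ref{Lem pushforward}(b), giving $\phi$ thus amounts to giving maps
\[
\phi_z \colon \mathscr B_{f(z)} \to \mathscr A_{\bar u}^{I_z}
\]
at the vertices $z$ of $Q$ that commute with the edges, where the $I_z \subseteq \pi$ are finitely generated closed subgroups. An edge $e \colon z \to z'$ acts on the source by a word $w_e$ in a presentation of $(Z,S')$. On the target it gives a natural transformation $(-)^{I_z} \to (-)^{I_{z'}}$ of functors on finite $\pi$-sets. The first functor is pro-represented by $\pi/I_z$, so this transformation is multiplication by some $g_e \in \pi$.

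Now take finite presentations of $(Z,S')$ and of $\pi$ (Proposition \ref{Prop group}). Add the edges $\phi_z$ and the relations
\[
\sigma\phi_z = \phi_z, \qquad g_e\phi_z = \phi_{z'}w_e,
\]
where $\sigma$ runs over finitely many generators of $I_z$, and $e \colon z \to z'$ over the edges of $Q$. The result is a finite presentation of $\mathscr G(P)$.

It remains to descend to $X$. Let $\eta$ be the generic point of $U$. Choose a nonempty good $f_0 \colon P_0 \to X$, and a good $f_1 \colon P_1 \to X$ with an $X$-morphism $P_1 \to P_0 \times_X P_0$ that is surjective over $\eta$. Then
\[
j_*\mathscr A \to f_{0,*}j_*f_0^*\mathscr A \rightrightarrows f_{1,*}j_*f_1^*\mathscr A
\]
is an equaliser. Indeed, a locally constant sheaf on a normal variety is the pushforward of its restriction to the generic points. So the whole diagram is pushed forward from $\eta$, where it is an equaliser by descent along finite surjections.

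Apply $\Hom(\mathscr B,i^*(-))$ and use proper base change for sheaves of sets \cite[Exp.~XII, Thm.~5.1]{SGA4}. We obtain two functors $\mathscr G(P_0) \rightrightarrows \mathscr G(P_1)$ that leave $\mathscr B$ and $\mathscr A$ unchanged, and $\Sh^t(X,S)$ is the full subcategory of $\mathscr G(P_0)$ on which they agree. They agree on an object exactly when they give the same maps $\phi_z$ in the above description of $\mathscr G(P_1)$. These are finitely many equalities of natural transformations between stalk functors on $\mathscr G(P_0)$, so we conclude by Lemma \ref{Lem moves}(b).
\end{proof}

\begin{Thm}
For every variety $X$ over $k$ and every decomposition $S$, the category $\Pi_1^t(X,S)$ is finitely presented.
\end{Thm}

\begin{proof}
By Lemma \ref{Lem descent} applied to a finite affine open cover, it suffices to treat separated varieties. We use induction on $d = \dim X$. Call a decomposition \emph{filtered} if its strata are normal and can be ordered as $U_1,\ldots,U_n$ so that each $U_m \cup \cdots \cup U_n$ is closed. By Proposition \ref{Prop glue} and induction on $n$, every filtered decomposition of a separated variety of dimension at most $d$ is finitely presented.

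By Noetherian induction, $S$ has a filtered refinement $T$. It induces a filtered decomposition $T_s$ of each $X_s$. The category $\Sh^t(X,S)$ consists of the objects of $\Sh^t(X,T)$ that are locally constant on every $X_s$.

Choose a finite presentation of $(X_s,T_s)$. We claim that a sheaf in $\Sh^t(X_s,T_s)$ is locally constant if and only if all edges act bijectively on it. One direction holds because every map between fibre functors on the tame covers of the connected scheme $X_s$ is invertible \cite[Exp.~V, \S5]{SGA1}. Conversely, if the edges act bijectively, then so do all maps of stalk functors, by Lemma \ref{Lem dense}(a). In particular all specialisation maps are bijective, so the sheaf is locally constant \cite[Exp.~IX, Prop.~2.11]{SGA4}.

Thus $\Sh^t(X,S)$ is cut out of the finitely presented category $\Sh^t(X,T)$ by requiring finitely many maps of stalk functors to be bijective. The theorem follows from parts (b) and (c) of Lemma \ref{Lem moves}.
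\end{proof}

\end{document}
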